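\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{Stable Polychromatic Colorings for Half-Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smorodinsky and Yuditsky showed that a finite planar point set always has a $k$-coloring in which a half-plane that misses a color contains at most $2k-2$ points. We prove that this bound can be met color by color: there is a $k$-coloring in which every half-plane with three points of the same color contains all $k$ colors. In particular, for all $s$ at once, every half-plane with $s$ points receives at least $\min\{k,\lceil s/2\rceil\}$ colors. The number three is optimal. The natural further strengthening, a $2$-balanced coloring, need not exist, although $c$-balanced colorings exist for an absolute constant $c$. For the dual problem we obtain the optimal threshold $2k-1$ in two settings: for points lying in $2k-1$ half-planes whose union is not the plane, and for multiple coverings of convex regions.
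\end{abstract}

\section{Introduction}

We study how the colors can be distributed among half-planes when a finite set of points in the plane is colored with $k$ colors. Throughout, $k\ge2$.

We begin with some terminology. A set of colored objects is \emph{polychromatic} if all $k$ colors occur in it. Let $f(k)$ be the least $m$ such that every finite $P\subset\R^2$ has a $k$-coloring in which all half-planes with at least $m$ points of $P$ are polychromatic. For a finite family $H$ of half-planes and a point $p$, let $H_p$ consist of the members of $H$ that contain $p$. Let $\bar f(k)$ be the least $m$ such that every $H$ has a $k$-coloring in which all sets $H_p$ of size at least $m$ are polychromatic.

Keszegh~\cite{K} proved that $f(2)=3$, and Aloupis \emph{et al.}~\cite{ACCLS} gave linear bounds on both functions. Smorodinsky and Yuditsky~\cite{SY} proved that $f(k)=2k-1$ and $\bar f(k)\le3k-2$. Fulek~\cite{F} showed that $\bar f(2)=3$. Keszegh and P\'alv\"olgyi~\cite{KP} extended the results of \cite{SY} to pseudo-half-planes. The proofs in \cite{SY,KP} remove one color class at a time, each a hitting set that meets the relevant ranges in few points. See \cite{survey} for a survey of the area.

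\paragraph{Our results}
Call a $k$-coloring of $P$ \emph{stable} if every half-plane that contains three points of the same color is polychromatic. Our main result, Theorem~\ref{thm:main}, is that stable colorings always exist. In a stable coloring, a half-plane that misses a color has at most two points of each of the other $k-1$ colors, which gives $f(k)\le2k-1$. Stability also controls the half-planes with fewer than $2k-1$ points, on which the theorems of \cite{SY,KP} impose no condition. The proof constructs all color classes together, by optimizing the intersection of their convex hulls.

The method applies to the dual problem as well. Every finite family of half-planes has a $k$-coloring that attains the bound $3k-2$ and in which, moreover, $H_p$ is polychromatic as soon as some $2k-1$ of its members fail to cover the plane (Theorem~\ref{thm:dual}). We also show that a finite $(2k-1)$-fold covering of a convex region by half-planes splits into $k$ coverings (Theorem~\ref{thm:convex}). This settles the sensor scheduling problem described in \cite{SY} when the sensors are half-planes and the monitored region is convex. In both theorems $2k-1$ is optimal. We do not determine $\bar f(k)$ itself.

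\paragraph{Balanced Colorings}
Following Keszegh and P\'alv\"olgyi~\cite{KP}, call a coloring \emph{$c$-balanced} if $n_1\le c(n_2+1)$ whenever a half-plane contains exactly $n_1$ points of one color and $n_2$ of another. Stability is the case $n_2=0$ of being $2$-balanced, so one may hope that $2$-balanced colorings always exist. We disprove this for every $k$, and indeed for every constant $c<3$ (Proposition~\ref{prop:limit}). On the other hand, there is always a coloring in which every half-plane with $s$ points has $s/k\pm O(1+(s/k)^{3/4})$ points of each color (Theorem~\ref{thm:bal}). Hence some absolute constant $c$ does work.

\section{Stable Colorings of Points with Respect to Half-Planes}

\begin{theorem}\label{thm:main}
Every finite set $P\subset\R^2$ has a $k$-coloring in which every half-plane containing three points of the same color contains all $k$ colors. In this coloring, every half-plane with $s$ points of $P$ contains at least $\min\{k,\lceil s/2\rceil\}$ colors.
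\end{theorem}

The second assertion is immediate from the first. We start with the limits of the theorem. Three cannot be replaced by two, since every half-plane with $k$ points would then be polychromatic, whereas $f(k)=2k-1$. The next construction shows that stability can force an arbitrarily large imbalance in other half-planes.

\begin{proposition}\label{prop:limit}
For all $k\ge2$ and $N$ there is a finite set $P\subset\R^2$ such that, in every stable $k$-coloring of $P$, some half-plane contains at least $N$ points but only two points of some color. Consequently, for $c<3$, some point sets have no $c$-balanced $k$-coloring.
\end{proposition}

\begin{proof}
Choose unit vectors $u_0,\dots,u_k$, no two equal or opposite, with $u_0+u_1+u_2=0$. For $i<j$ choose distinct unit vectors $w_{ij}$, orthogonal to none of the $u_l$, such that $w_{ij}$ has positive inner product with both $u_i$ and $u_j$. Place a set $X_{ij}$ of $N$ points on a short arc of the unit circle centered at $w_{ij}$. Let $P$ consist of these sets and the points $Ru_0,\dots,Ru_k$. Put
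\[
F_{ij}=\{Ru_l:\langle u_l,w_{ij}\rangle>0\}.
\]
Since $u_0+u_1+u_2=0$, we have $|F_{ij}|\le k$. If the arcs are short enough and $R$ is large enough, the following sets are cut from $P$ by half-planes: $F_{ij}$, by the inequality $\langle y,w_{ij}\rangle\ge2$; each $F_{ij}\cup\{x\}$ with $x\in X_{ij}$, by the tangent at $x$; and $F_{ij}\cup X_{ij}$, by the chord of the arc.

Consider a stable coloring. Two of the points $Ru_i,Ru_j$ have the same color, say red. Then $F_{ij}$ misses a color, so it has exactly two red points. If some $x\in X_{ij}$ were red, then $F_{ij}\cup\{x\}$ would have three red points and still miss a color. Thus $F_{ij}\cup X_{ij}$ has exactly two red points.

A $c$-balanced coloring with $c<3$ is stable, and in it a half-plane with exactly two red points has fewer than $9k$ points. Take $N=9k$.
\end{proof}

We turn to the proof of Theorem~\ref{thm:main}. Every subset of $P$ cut off by a half-plane is cut off by an open half-plane whose boundary avoids $P$, so it survives a small perturbation of $P$. We therefore assume, here and in Section~\ref{sec:bal}, that no three points are collinear.

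We need two lemmas. The first collects standard facts on depth regions. A point \emph{sees} an edge of a convex polygon if it lies strictly on the outer side of the line of that edge.

\begin{lemma}\label{lem:depth}
If $|P|\ge3d+3$, then there is a convex polygon $D$ with nonempty interior such that every half-plane meeting $D$ contains more than $d$ points of $P$, and every edge of $D$ is seen by at most $d$ points of $P$.
\end{lemma}

\begin{proof}
Let $D$ be the intersection of the polygons $\conv Y$ over all $Y\subseteq P$ with $|P\setminus Y|=d$. Any three such sets $Y$ share three points, so their hulls have a common interior point. Helly's theorem, applied to the interiors, shows that $D$ has nonempty interior. A half-plane with at most $d$ points misses some $Y$, and hence misses $D$. Each edge of $D$ lies on an edge of some $\conv Y$, and no point of that $Y$ sees it.
\end{proof}

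The second lemma is the main step. We state it for vectors, so that it also applies to the dual problem. Let $V\subset\R^3$ be finite, and let $O$ be either empty or a set consisting of one further vector $o$. Assume that any three vectors of $V\cup O$ are linearly independent. For $N\subseteq V$, let $C(N)$ be the convex cone generated by $N\cup O$. If $O=\emptyset$, assume also that $C(V)\ne\R^3$.

\begin{lemma}\label{lem:cone}
Suppose that $V$ has $k$ pairwise disjoint subsets $N_1,\dots,N_k$ whose cones $C(N_i)$ have a common interior point. Then $V$ has a $k$-coloring with the following property. Let $\varphi$ be a linear function that is nonpositive on $O$ and on some color class. For any color, let $T$ be the set of vectors of that color on which $\varphi$ is positive. Then either $|T|\le2$, or $|T|=3$ and $C(T)=\R^3$.
\end{lemma}

\begin{proof}
Among all such families $N_1,\dots,N_k$, choose one for which $I=\bigcap_iC(N_i)$ is maximal under inclusion. Among the families with this intersection, choose one that minimizes $\sum_i|N_i|$.

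We first show that every vector $v\in V\setminus\bigcup_iN_i$ lies in $I$. A facet plane of $C(N_i)$ is spanned by two vectors of $N_i\cup O$, at least one of them in $N_i$. Since no three vectors are linearly dependent, the cones $C(N_i)$ and $C(N_j)$ have no common facet plane when $i\ne j$. Suppose that $v\notin I$. Take an interior point $x_0$ of $I$, and let $x$ be the point at which the segment from $x_0$ to $v$ leaves $I$. By choosing $x_0$ outside finitely many planes, we ensure that $x$ does not lie on two different facet planes. Then $x$ is on the boundary of one cone $C(N_i)$ and in the interior of all the others. Adding $v$ to $N_i$ brings the points of the segment just after $x$ into the intersection. This contradicts the maximality of $I$.

Give $N_i$ the color $i$, and color the remaining vectors arbitrarily. Let $\varphi$ be as in the statement. It is nonpositive on one of the cones, hence on $I$, and hence on all the remaining vectors. So it suffices to examine $T=\{v\in N:\varphi(v)>0\}$ for each $N=N_i$.

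Suppose that $C(N)=\R^3$. Then $O=\{o\}$, and $-o$ is a nonnegative combination of vectors of $N$. By Carath\'eodory's theorem and linear independence, it is a positive combination of exactly three of them. Together with $o$, these three generate $\R^3$. By minimality $|N|=3$, and the conclusion follows.

Now suppose that $C(N)\ne\R^3$. A nontrivial nonnegative dependence in $N\cup O$ would involve at least four vectors, and these would generate $\R^3$. So there is none, and $C(N)$ is a cone over a convex polygon. By minimality, each vector of $N$ corresponds to a vertex of this polygon. The vertices at which $\varphi$ is positive are consecutive, and $o$ is not among them. If $|T|\ge3$, choose three consecutive vertices $a,b,c\in T$. Cutting the polygon along $ac$ shows that $C(N)$ is the union of $C(N\setminus\{b\})$ and the cone generated by $a,b,c$. On the latter cone $\varphi$ is positive except at the origin, while $\varphi\le0$ on $I$. Hence $I\subseteq C(N\setminus\{b\})$, contrary to minimality.
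\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n=|P|$. If $n<k$, give the points distinct colors.

\medskip\noindent\emph{Case 1: $n\ge3k$.}
We obtain an initial family by the construction of Birch~\cite{B}. Select $3k$ points and apply Lemma~\ref{lem:depth} to them with $d=k-1$. Take an interior point $z$ of $D$ that lies on no line through two of them, and label them $p_1,\dots,p_{3k}$ in angular order around $z$. For $1\le i\le k$, the rays from $z$ through $p_i,p_{i+k},p_{i+2k}$ bound three open sectors, each containing $k-1$ selected points. Every closed half-plane through $z$ contains at least $k$ selected points, so each sector has angle less than $\pi$. Thus $z$ is interior to all $k$ triangles $p_ip_{i+k}p_{i+2k}$.

Lemma~\ref{lem:cone} now applies to $V=\{(p,1):p\in P\}$ and $O=\emptyset$. An open half-plane has the form $\{p:\varphi(p,1)>0\}$ with $\varphi$ linear, and no subset of $V$ generates $\R^3$. Hence a half-plane that misses a color contains at most two points of each color.

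\medskip\noindent\emph{Case 2: $k\le n<3k$.}
We use a minimization of the kind found in proofs of Tverberg's theorem~\cite{TV,R}. Choose a point $x\in\R^2$ and pairwise disjoint nonempty sets $N_1,\dots,N_k\subseteq P$ that minimize
\[
r=\max_i\dist(x,\conv N_i).
\]
Call $i$ \emph{tight} if it attains this maximum. Among all minimizers, take one with the fewest tight indices and, subject to this, with $\sum_i|N_i|$ smallest. The point of $\conv N_i$ nearest to $x$ lies in the hull of at most three points of $N_i$, and of at most two if $x\notin\conv N_i$. Hence $|N_i|\le3$, with equality only if $x\in\conv N_i$.

If $r=0$, distribute the unused points so that every set still has at most three points, and take the sets as color classes. A half-plane with three points of one color contains a whole class. It therefore contains $x$, and so it meets every class.

Suppose that $r>0$. For each tight $i$, let $y_i$ be the point of $\conv N_i$ nearest to $x$. Then $x$ is a convex combination $\sum_i\lambda_iy_i$ of these points. Otherwise a small move of $x$ would bring it closer to all of them and decrease $r$. For any point $v$ we obtain
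\[
\sum_i\lambda_i\langle v-y_i,x-y_i\rangle
=\Big\langle v-x,\sum_i\lambda_i(x-y_i)\Big\rangle+r^2=r^2>0 .
\]
So for some tight $i$ the segment from $y_i$ to $v$ passes at distance less than $r$ from $x$. If $v\in P$ were unused, adding it to this $N_i$ would decrease $r$ or the number of tight indices. Thus $N_1,\dots,N_k$ partition $P$, and we take them as color classes.

Let $|N_i|=3$. The triangle $\conv N_i$ contains $x$. Each of its sides is at distance at least $r$ from $x$, since otherwise we could delete the opposite vertex without making $i$ tight. Hence the triangle contains the closed disk of radius $r$ about $x$, and this disk meets every $\conv N_j$. A half-plane containing $N_i$ therefore meets every $\conv N_j$, and so it contains a point of every $N_j$.
\end{proof}

\noindent{\bf Remark:} Case 2 uses Euclidean distances. We do not know whether Theorem~\ref{thm:main} holds for the pseudo-half-planes of \cite{KP}.

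\section{Coloring Families of Half-Planes}

The following theorem strengthens the bound $\bar f(k)\le3k-2$. It makes no assumption on the union of $H$, or on that of $H_p$.

\begin{theorem}\label{thm:dual}
Every finite family $H$ of half-planes has a $k$-coloring in which $H_p$ is polychromatic for every point $p$ that satisfies at least one of the following conditions:
\begin{enumerate}
\item[(i)] $H_p$ has $2k-1$ members whose union is not the whole plane;
\item[(ii)] $|H_p|\ge3k-2$.
\end{enumerate}
The number $2k-1$ in (i) is best possible.
\end{theorem}

\begin{proof}
For sharpness we dualize the example of \cite{SY}. Take the half-planes above $2k-1$ tangents of the parabola $y=x^2$. Their union is not the plane, and a point just below a point of tangency misses only the corresponding half-plane. Some color is used at most once, so some $H_p$ of size $2k-2$ misses it.

Call a subfamily \emph{narrow} if its inner unit normals lie in an open half-circle. If several half-planes contain $p$ and miss a point $z$, then their inner normals have positive inner product with $p-z$. So the subfamily in (i) is narrow. We find a coloring in which $H_p$ is polychromatic whenever it has a narrow subfamily of size $2k-1$ or satisfies (ii).

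Fix a finite set of points that represents all the sets $H_p$. Shift the members of $H$ slightly, keeping their incidences with these points, so that they are open and their boundaries avoid the points. Represent the half-plane $\{ax+by+c>0\}$ by the vector $(a,b,c)$, and put $o=(0,0,-1)$. A small perturbation preserves the incidences and keeps narrow subfamilies narrow. We may therefore assume that any three of the vectors, including $o$, are linearly independent. In particular, no two normals are parallel. Let $n=|H|$. There are three cases.

If some $2k$ members form a narrow subfamily, label them $1,\dots,2k$ along their half-circle and put $N_i=\{i,i+k\}$ for $1\le i\le k$. The planar cone generated by the normals of each $N_i$ contains the sector between the normals $k$ and $k+1$.

In the other two cases there is no such subfamily, and we label all the members $1,\dots,n$ in the cyclic order of their normals. Every closed half-circle now contains at least $n-2k+1$ normals. If $n\ge3k$, put $N_i=\{i,i+k,i+2k\}$. The three open arcs between the normals of $N_i$ contain $k-1$, $k-1$ and $n-2k-1$ normals. So each arc is shorter than $\pi$, and the normals of $N_i$ generate $\R^2$ as a cone.

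In both of these cases the $k$ planar cones contain a common disk. Every $C(N_i)$ then contains all vectors $(w,-\tau)$ with $w$ in this disk and $\tau$ sufficiently large. Color $H$ by Lemma~\ref{lem:cone} with $O=\{o\}$. Suppose that $H_p$ misses a color, and take $\varphi(v)=\langle v,(p,1)\rangle$, noting that $\varphi(o)=-1$. By the lemma each color occurs at most three times in $H_p$, so $|H_p|\le3k-3$. If a color occurs three times, the three normals generate $\R^2$ as a cone. Hence a narrow subfamily of $H_p$ has at most two members of each color, and at most $2k-2$ in all.

In the last case $n<3k$, and we color each member by its label modulo $k$. Any $2k-1$ cyclically consecutive labels include $k$ consecutive integers, and hence all colors. A narrow subfamily of size $2k-1$ contains every member whose normal is in its half-circle, so it is cyclically consecutive. A subfamily of size at least $3k-2$ omits at most one member, so it too contains $2k-1$ cyclically consecutive labels.
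\end{proof}

When the points to be covered form a convex set, the condition on the union can be dropped.

\begin{theorem}\label{thm:convex}
Let $A\subseteq\R^2$ be convex, and let $H$ be a finite family of half-planes with $|H_p|\ge2k-1$ for all $p\in A$. Then $H$ can be partitioned into $k$ coverings of $A$. The number $2k-1$ is best possible.
\end{theorem}

\begin{proof}
For sharpness, take the $2k-1$ half-planes whose intersection is a regular $(2k-1)$-gon, and let $A$ be a slight enlargement of its inscribed disk. Each point of $A$ is covered at least $2k-2$ times, and each covering of $A$ needs at least two half-planes.

For the upper bound, choose a finite $X\subseteq A$ that represents all the sets $H_p$ with $p\in A$. It is enough to cover $X$. We may therefore replace $A$ by $\conv X$, and enlarge each closed half-plane to an open one containing the same points of $X$. For any coloring, the points of $A$ that miss a color now form a compact set. Suppose that this set is never empty. Choose a coloring for which its lexicographically first point $p$ is as late as possible and, subject to this, misses as few colors as possible. Let $B$ be the convex set consisting of $p$ and the points of $A$ that precede it.

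Some color, say red, occurs on three half-planes $h_1,h_2,h_3$ containing $p$. The red half-planes cover $B$. Suppose that each $h_i$ contains a point $q_i\in B$ lying in no other red half-plane. Take a Radon partition of $p,q_1,q_2,q_3$. As $p\notin\conv\{q_1,q_2,q_3\}$, after relabeling either the segments $pq_1$ and $q_2q_3$ meet, or $q_3\in\conv\{p,q_1,q_2\}$. The first is impossible, because $h_1$ contains one segment and misses the other. In the second case $q_3$ lies on a segment $py$ with $y$ on $q_1q_2$. Neither $h_1$ nor $h_2$ contains $y$, since both contain $p$ and miss $q_3$. The other red half-planes miss $q_1$ and $q_2$, so they miss $y$ as well. This is impossible, since $y\in B$.

Hence the red half-planes still cover $B$ after one of the $h_i$ is removed. Giving this half-plane a color that is missing at $p$ contradicts the choice of the coloring.
\end{proof}

\noindent{\bf Remark:} We have not been able to decide whether $\bar f(k)=2k-1$. The obstacle in our argument is the exceptional case of Lemma~\ref{lem:cone}: three half-planes of one color that cover the plane and share a point missed by another color.

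\section{Balanced Colorings for Half-Planes}\label{sec:bal}

By Proposition~\ref{prop:limit}, we cannot ask for a coloring that is both stable and $c$-balanced, whatever the constant $c$. We now show that balance alone can be achieved. All implied constants in this section are absolute.

\begin{theorem}\label{thm:bal}
Every finite set $P\subset\R^2$ has a $k$-coloring in which every half-plane with $s$ points of $P$ contains $s/k\pm O(1+(s/k)^{3/4})$ points of each color. In particular, this coloring is $c$-balanced for an absolute constant $c$.
\end{theorem}

For $k=2$, Har-Peled and Sharir~\cite{HS} obtained the error $O(s^{1/4}\log|P|)$. Their exponent is better, but balance requires a bound that is independent of $|P|$. Like them, we peel $P$ into layers by depth. Within a layer we use the classical device of balancing two orderings at once by an edge coloring (see \cite{S} for two colors).

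A half-plane \emph{splits} a set if it contains some but not all of its points. By Matou\v sek's partition theorem~\cite{M}, a planar set of $n>k$ points can be partitioned into classes of size at least $k$ and less than $2k$, so that every half-plane splits $O(\sqrt{n/k})$ classes. Keep $k$ points of each class and repeat on the leftover points, which are fewer than half, until at most $k$ remain. This partitions any set of at most $qk$ points into \emph{groups} of size $k$, and at most one smaller group, so that every half-plane splits $O(\sqrt q)$ groups.

Given a coloring, fix any color and write $\delta(Y)$ for the number of points of $Y$ with that color minus $|Y|/k$.

\begin{lemma}\label{lem:layer}
Let $q\ge1$ be an integer. Let $L$ be a finite set of points outside a convex polygon $D$, each of whose edges is seen by at most $qk$ points of $L$. Then $L$ has a $k$-coloring such that, for every color and every half-plane $h$,
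\[
|\delta(h\cap L)|=O(q),\qquad\text{and}\qquad
|\delta(h\cap L)|=O\Big(\sqrt q+\frac{|h\cap L|}{k\sqrt q}\Big)\quad\text{if $h$ meets $D$.}
\]
\end{lemma}

\begin{proof}
Number the edges $0,\dots,r-1$ cyclically, and let $S_j$ be the set of points of $L$ that see edge $j$. Each point sees a nonempty cyclic interval of edges. It suffices to treat half-planes $h$ whose boundary avoids the vertices of $D$. Let $J$ be the cyclic interval of edges that meet $h$. Let $z$ be a vertex extreme in the direction of the inner normal of $h$, and let $e,e'$ be the edges at $z$. We use three facts.
\begin{enumerate}
\item[(a)] If $h$ misses $D$, then $h\cap L\subseteq S_e\cup S_{e'}$. Indeed, $h$ misses the whole angle of $D$ at $z$.
\item[(b)] If $h$ meets $D$, then $e,e'\in J$ and $S_e\cap S_{e'}\subseteq h$, because $h$ contains the opposite angle at $z$. Moreover, every $x\in h\cap L$ sees an edge of $J$, since the segment $xz$ lies in $h$ and enters $D$ through an edge that $x$ sees.
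\item[(c)] If the boundary of $h$ crosses the edges $\alpha$ and $\beta$, then a point of $L\setminus h$ that sees an edge of $J$ belongs to $S_\alpha\cup S_\beta$. Indeed, by (b) for the complement of $h$, the path formed by the edges it sees meets both sides of the boundary line.
\end{enumerate}

Put $L'=L\setminus S_0$. Each $x\in L'$ sees an ordinary interval $[a(x),b(x)]$ of edges. Below, sets such as $\{a\le j\}$ are subsets of $L'$. Call a subset of $L$ \emph{simple} if it is cut out by a Boolean combination of a bounded number of half-planes. For $1\le j<r$, the line through the midpoints of the edges $0$ and $j$ bounds two complementary half-planes $g,g'$. By (b) and (c), with a suitable naming,
\[
\{a\le j\}=(g\cup S_j)\cap L',\qquad \{b\ge j\}=(g'\cup S_j)\cap L'.
\]
So these sets are simple.

Sort $L'$ by $a$ and cut it into consecutive \emph{blocks} of $qk$ points, the last possibly smaller. Add $S_0$ as one more block, and divide every block into groups as above. Form a second system of blocks and groups in the same way, sorting by $b$. Regard each point as an edge joining its two groups. This is a bipartite multigraph of maximum degree at most $k$, so by K\H{o}nig's theorem it has a proper $k$-edge-coloring. In the resulting coloring of $L$, no group repeats a color. Thus $\delta$ vanishes on every group of size $k$, and $|\delta|\le1$ on every subset of a group. It follows that $\delta$ vanishes on blocks of size $qk$, that $|\delta(L)|\le2$, and that
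\begin{equation}\label{eq:block}
|\delta(B\cap Y)|=O(\sqrt q)\quad\text{for every block $B$ and every simple set $Y$.}
\end{equation}

Each of $\{a\le j\}$ and $\{b<j\}$ consists of blocks of size $qk$ and a simple part of one further block, so $|\delta|=O(\sqrt q)$ on both. The second set is contained in the first, and their difference is $S_j\setminus S_0$. Using \eqref{eq:block} for the block $S_0$, we get $|\delta(S_j)|=O(\sqrt q)$ for every $j$. In particular, each color occurs $O(q)$ times in $S_j$, and $|\delta|=O(q)$ on every subset of $S_j$.

In proving the first bound we may replace $h$ by its complement. If the boundary of $h$ misses $D$, the bound follows from (a). Otherwise we may assume that it crosses the edges $\alpha<\beta$ and that $J=[\alpha,\beta]$. By (b) and (c), the set $h\cap L$ differs from $\{a\le\beta\}\setminus\{b<\alpha\}$ only within $S_0\cup S_\alpha\cup S_\beta$. The first bound follows.

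For the second bound, let $h$ meet $D$. At most $|h\cap L|+2qk$ points see an edge of $J$. This follows from (c), or from (a) for the complement when $D\subseteq h$. The set $\{a\in J\}$ consists of at most two runs of consecutive points in the first order. Hence it meets $O(1+|h\cap L|/(qk))$ blocks of the first system. The same holds for $\{b\in J\}$ and the second system. Let $Z$ be the union of the three disjoint simple sets $S_0$, $\{a\in J\}$ and $\{b\in J,\ a\notin J\}$. By \eqref{eq:block}, the second bound holds for $|\delta(Z\cap Y)|$ whenever $Y$ is simple. A point of $L\setminus Z$ sees either all the edges of $J$ or none. By (b), it lies in $h$ exactly when it lies in $S_e$. Therefore
\[
\delta(h\cap L)=\delta(S_e)-\delta(Z\cap S_e)+\delta(Z\cap h),
\]
and all three terms satisfy the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bal}]
Put $P_1=P$. As long as $|P_l|\ge3l^2k+3$, apply Lemma~\ref{lem:depth} to $P_l$ with $d=l^2k$ to obtain a polygon $D_l$. Set $L_l=P_l\setminus D_l$ and $P_{l+1}=P_l\cap D_l$, and color the layer $L_l$ by Lemma~\ref{lem:layer} with $q=l^2$. At the first $l$ for which the inequality fails, let $L_l=P_l$ be the last layer. Divide it into groups and use distinct colors within each group. Then $|\delta(h\cap L_l)|=O(l)$ for every half-plane $h$.

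Let $h$ contain $s\ge1$ points, and put $\sigma=s/k$ and $\sigma_l=|h\cap L_l|/k$. Let $m$ be the largest index with $\sigma_m>0$. For $l<m$ the half-plane $h$ meets $D_l$, so it contains a closed half-plane that touches $D_l$ from outside. The latter contains more than $l^2k$ points of $P_l$, at most two of which lie in $D_l$. Hence $\sigma_l\ge l^2/2$, and summing over $l<m$ gives $m=O(1+\sigma^{1/3})$.

The layer $L_m$ contributes $O(m^2)$ to $|\delta(h\cap P)|$. By Lemma~\ref{lem:layer}, each earlier layer contributes $O(\min\{l^2,\sigma_l/l\})$. Altogether,
\[
|\delta(h\cap P)|=O\Big(m^2+\sum_{l\le\sigma^{1/4}}l^2+\sum_{l>\sigma^{1/4}}\frac{\sigma_l}{l}\Big)=O(1+\sigma^{3/4}).
\]
If two colors occur $n_1$ and $n_2$ times in $h$, then $n_1=O(1+\sigma)$ and $1+\sigma=O(1+n_2)$. So the coloring is $c$-balanced for an absolute constant $c$.
\end{proof}

\noindent{\bf Remark:} We do not claim that the exponent $3/4$ is optimal. By Proposition~\ref{prop:limit} the best constant $c$ is at least $3$, and we leave open whether it equals $3$.

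\begin{thebibliography}{99}
\bibitem{ACCLS} G. Aloupis, J. Cardinal, S. Collette, S. Langerman and S. Smorodinsky. Coloring geometric range spaces. \emph{Discrete Comput. Geom.} 41 (2009).
\bibitem{B} B. J. Birch. On $3N$ points in a plane. \emph{Proc. Cambridge Philos. Soc.} 55 (1959).
\bibitem{survey} G. Dam\'asdi, B. Keszegh, J. Pach, D. P\'alv\"olgyi and G. T\'oth. Coloring geometric hypergraphs: a survey. arXiv:2512.09509.
\bibitem{F} R. Fulek. Coloring geometric hyper-graph defined by an arrangement of half-planes. arXiv:1002.4529.
\bibitem{HS} S. Har-Peled and M. Sharir. Relative $(p,\varepsilon)$-approximations in geometry. \emph{Discrete Comput. Geom.} 45 (2011). arXiv:0909.0717.
\bibitem{K} B. Keszegh. Coloring half-planes and bottomless rectangles. \emph{Comput. Geom.} 45 (2012). arXiv:1105.0169.
\bibitem{KP} B. Keszegh and D. P\'alv\"olgyi. An abstract approach to polychromatic coloring: shallow hitting sets in ABA-free hypergraphs and pseudohalfplanes. \emph{J. Comput. Geom.} 10 (2019). arXiv:1410.0258.
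\bibitem{M} J. Matou\v sek. Efficient partition trees. \emph{Discrete Comput. Geom.} 8 (1992).
\bibitem{R} J.-P. Roudneff. Partitions of points into simplices with $k$-dimensional intersection. Part I: The conic Tverberg's theorem. \emph{European J. Combin.} 22 (2001).
\bibitem{SY} S. Smorodinsky and Y. Yuditsky. Polychromatic coloring for half-planes. \emph{J. Combin. Theory Ser. A} 119 (2012). arXiv:1006.3191.
\bibitem{S} J. Spencer. \emph{Ten Lectures on the Probabilistic Method}. SIAM, 1987.
\bibitem{TV} H. Tverberg and S. Vre\'cica. On generalizations of Radon's theorem and the ham sandwich theorem. \emph{European J. Combin.} 14 (1993).
\end{thebibliography}

\end{document}
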